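# Shuffling a stable box more than once

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{X_j\}$ be independent, identically distributed random variables attracted to a stable law of index $\alpha\in(0,2)$. Aue, Berkes and Horváth (2008) proved that the conditional distribution function of the permuted CUSUM statistic, given the data, converges in distribution to a random limit. We give a short proof of this theorem and of its multivariate form. The $k$th moment of the conditional distribution function is an unconditional probability involving $k$ independent permutations. Once these permutations are fixed, the observations are still independent, and the limit follows from one characteristic function calculation. The proof uses no order statistics, trimming or coupling.

## 1. Introduction

Let $X,X_1,X_2,\ldots$ be independent, identically distributed random variables, and write $\bar X_n$ for the average of the first $n$ of them. Let $\pi$ be uniformly distributed over the permutations of $\{1,\ldots,n\}$ and independent of $\mathbf X=(X_1,X_2,\ldots)$. Permutation tests for a change in location take their critical values from the conditional law, given $\mathbf X$, of

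$$
C_{n,\pi}(t)=\sum_{j=1}^{\lfloor nt\rfloor}(X_{\pi(j)}-\bar X_n),\qquad t\in[0,1].
$$

When the variance is finite, this law forgets the data in the limit (Billingsley (1968), Section 24).

**Theorem 1.1.** *If $0<\sigma^2=\operatorname{Var}X<\infty$, then, for almost every value of $\mathbf X$, the process $C_{n,\pi}/(\sigma\sqrt n)$ converges weakly in $\mathcal D[0,1]$ to a Brownian bridge.*

Heavy tails change the picture. Assume from now on that there are constants $a_n>0$ and $b_n$ such that

$$
\frac1{a_n}\sum_{j=1}^n(X_j-b_n)\xrightarrow{\mathcal D}\xi_\alpha\qquad(n\to\infty),\tag{1.1}
$$

where $\xi_\alpha$ is a nondegenerate stable variable of index $\alpha\in(0,2)$. The limits

$$
p=\lim_{y\to\infty}\frac{P\{X>y\}}{P\{|X|>y\}},\qquad q=\lim_{y\to\infty}\frac{P\{X<-y\}}{P\{|X|>y\}}=1-p
$$

then exist. Put

$$
A_{n,\pi}(t)=\frac{C_{n,\pi}(t)}{T_n},\qquad T_n=\max_{j\le n}|X_j|,
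$$

with $0/0=0$. For strictly stable $\xi_\alpha$ and constant $b_n$, Aue, Berkes and Horváth (2008) showed that the conditional distribution function of $A_{n,\pi}(t)$ has a random limit. The analogous result for the bootstrap is due to Athreya (1987) and was reproved by Knight (1989).

The proof of Aue *et al.* (2008) fixes the data and sorts them. It removes the middle order statistics using results of Csörgő *et al.* (1986). It then makes the selection indicators of the extremes independent by a coupling theorem of Berkes and Philipp (1979), and passes to the limit through an almost sure representation. Related and more general theory can be found in Kallenberg (1973), LePage *et al.* (1997), Janssen and Pauls (2003) and Berkes *et al.* (2010). Cavaliere and Georgiev (2020) discuss what the random limit means for testing.

We fix the permutations instead of the data. A conditional probability lies in $[0,1]$, so its limit law is determined by its moments, and its $k$th moment is a probability concerning $k$ independent shuffles of one sample. Given the shuffles, we face a sum of independent variables whose coefficients take finitely many values. All we need to know about the permutations is how often each value occurs.

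The devices involved are classical. Hoeffding (1952) used two independent permutations to establish nonrandom limits of permutation distributions; see also Chung and Romano (2013) and Bücher and Kojadinovic (2019). Identifying a random limit from arbitrarily many conditionally independent copies is standard in the theory of exchangeability (Kallenberg (1973); Aldous (1985), Section 7). The transform by which we treat a sum together with a maximum follows Darling (1952) and Chow and Teugels (1979). The contribution of this note is to combine these devices into a short proof, which relies only on textbook facts and on none of the limit theorems for random selections cited above.

Section 2 contains the statements and Section 3 the proofs.

## 2. Results

Let $\{S_j\}$ and $\{S_j^*\}$ be the arrival times of two Poisson processes of rate one. Let $\{U_j\}$ and $\{U_j^*\}$ be sequences of independent uniform variables on $[0,1]$, and take the four sequences to be independent. Write $\mathbf S$ for the $\sigma$-algebra generated by $\{S_j,S_j^*:j\ge1\}$, and set

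$$
\delta_j(t)=I\{U_j\le t\},\qquad \delta_j^*(t)=I\{U_j^*\le t\},\qquad w_1=q^{1/\alpha},\qquad w_2=p^{1/\alpha}.
$$

For $t\in(0,1)$, define

$$
R(t)=\frac1M\left[-w_1\sum_{j=1}^\infty\frac{\delta_j(t)-t}{S_j^{1/\alpha}}+w_2\sum_{j=1}^\infty\frac{\delta_j^*(t)-t}{(S_j^*)^{1/\alpha}}\right],
\qquad
M=\max\left\{\frac{w_1}{S_1^{1/\alpha}},\frac{w_2}{(S_1^*)^{1/\alpha}}\right\}.\tag{2.1}
$$

Both series converge almost surely. Indeed, given $\mathbf S$, their terms are independent and centered, and the variances are summable because $S_j/j\to1$, $S_j^*/j\to1$ and $2/\alpha>1$.

Our first statement is unconditional. Let $\pi_1,\ldots,\pi_k$ be independent copies of $\pi$, independent of $\mathbf X$. Let $R_1,\ldots,R_k$ be defined by (2.1) with the *same* $\{S_j\}$ and $\{S_j^*\}$, but with independent copies of the uniform sequences.

**Theorem 2.1.** *Let $k\ge1$ and $0<t_1<\cdots<t_r<1$. Under (1.1),*

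$$
\big(A_{n,\pi_\ell}(t_m)\big)_{\ell\le k,\,m\le r}\xrightarrow{\mathcal D}\big(R_\ell(t_m)\big)_{\ell\le k,\,m\le r}\qquad(n\to\infty).
$$

The main result follows from this by taking moments. We write $P_{\mathbf X}$ and $P_{\mathbf S}$ for conditional probability given $\mathbf X$ and $\mathbf S$.

**Theorem 2.2.** *Let $0<t_1<\cdots<t_r<1$. Under (1.1), for all real $x_1,\ldots,x_r$,*

$$
P_{\mathbf X}\{A_{n,\pi}(t_1)\le x_1,\ldots,A_{n,\pi}(t_r)\le x_r\}\xrightarrow{\mathcal D}P_{\mathbf S}\{R(t_1)\le x_1,\ldots,R(t_r)\le x_r\}\qquad(n\to\infty).
$$

The case $r=1$ gives Theorem 2.3 of Aue *et al.* (2008), and general $r$ gives their Theorem 2.4. Their assumption is (1.1) with $a_n=n^{1/\alpha}L(n)$, $b_n=\mu_\alpha$ and $\xi_\alpha$ strictly stable. The proof below treats all $\alpha\in(0,2)$ at once and allows any centering, so asymmetric laws with $\alpha=1$ are covered as well.

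## 3. Proofs

Let $\nu$ be the measure on $\mathbb R\setminus\{0\}$ given by

$$
\nu((y,\infty))=py^{-\alpha},\qquad \nu((-\infty,-y))=qy^{-\alpha}\qquad(y>0).
$$

Multiplying $a_n$ by a constant does not affect the theorems, so we may assume that $\nu$ is the Lévy measure of $\xi_\alpha$. Put $Y_{n,j}=(X_j-b_n)/a_n$. We use two standard facts.

The first is the classical description of attraction to a stable law (Feller (1971), Sections XVII.1, XVII.2 and XVII.5). Under (1.1), we have $a_n\to\infty$ and, for all $y>0$ and real $v$,

$$
nP\{Y_{n,1}>y\}\to py^{-\alpha},\qquad nP\{Y_{n,1}<-y\}\to qy^{-\alpha},\tag{3.1}
$$

$$
n\big(Ee^{ivY_{n,1}}-1\big)\to i\gamma v+\int\big(e^{ivx}-1-ivxI\{|x|\le y\}\big)\,\nu(dx).\tag{3.2}
$$

The limit in (3.2) is the Lévy–Khintchine exponent of $\xi_\alpha$, and $\gamma$ is a real constant depending on the truncation level $y$. By (3.1), $Y_{n,1}\to0$ in probability, and hence $b_n/a_n\to0$.

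The second is Campbell's formula. List the points $-w_1S_j^{-1/\alpha}$ and $w_2(S_j^*)^{-1/\alpha}$ alternately as $Z_1,Z_2,\ldots$, omitting the zeros if $pq=0$. They form a Poisson process with intensity $\nu$, and $M=\max_j|Z_j|$. For a measurable complex function $g$ with $|g|\le1$ and $\int|g-1|\,d\nu<\infty$,

$$
E\prod_{j\ge1}g(Z_j)=\exp\int(g-1)\,d\nu;\tag{3.3}
$$

see Kingman (1993), Chapter 3. (The points outside $[-\varepsilon,\varepsilon]$ are a Poisson number of independent, identically distributed variables. Summing over their number gives (3.3) on that set, and dominated convergence lets $\varepsilon\to0$.)

Fix $k$ and $t_1,\ldots,t_r$. For $u=(u_1,\ldots,u_k)\in[0,1]^k$, define

$$
D(u)=\big(I\{u_\ell\le t_m\}-t_m\big)_{\ell\le k,\,m\le r}\in\mathbb R^{kr}.
$$

Let $\mathbf u_{n,j}=(\pi_1^{-1}(j)/n,\ldots,\pi_k^{-1}(j)/n)$ record the positions of $X_j$ in the $k$ shuffles. Let $\mathbf u_j$ collect the $k$ uniform variables attached to $Z_j$ in $R_1,\ldots,R_k$. The $\mathbf u_j$ are independent, uniform on $[0,1]^k$ and independent of $\mathbf S$. Set

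$$
W_n=\sum_{j=1}^nY_{n,j}D(\mathbf u_{n,j}),\qquad M_n=\max_{j\le n}|Y_{n,j}|,\qquad W=\sum_{j=1}^\infty Z_jD(\mathbf u_j).
$$

Thus $W/M$ is the limit vector in Theorem 2.1.

**Lemma 3.1.** *Under (1.1), for all $\theta\in\mathbb R^{kr}$ and $y>0$,*

$$
E\big[e^{i\langle\theta,W_n\rangle}I\{M_n\le y\}\big]\to E\big[e^{i\langle\theta,W\rangle}I\{M\le y\}\big]\qquad(n\to\infty).
$$

**Proof.** The coefficients $V_{n,j}=\langle\theta,D(\mathbf u_{n,j})\rangle$ and $V=\langle\theta,D(\mathbf u_1)\rangle$ take values in a finite set $\mathcal V$ which does not depend on $n$. Also $EV=0$. Let $N_n(v)$ be the number of $j\le n$ with $V_{n,j}=v$.

For $j\ne j'$, the pair $(\pi_\ell^{-1}(j),\pi_\ell^{-1}(j'))$ is uniform over the pairs of distinct elements of $\{1,\ldots,n\}$. Hence the law of $(\mathbf u_{n,j},\mathbf u_{n,j'})$ does not depend on $j,j'$, and it converges to that of $(\mathbf u_1,\mathbf u_2)$. Since $D$ is locally constant outside finitely many hyperplanes, the first two moments of $N_n(v)/n$ tend to $P\{V=v\}$ and $P\{V=v\}^2$. By Chebyshev's inequality,

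$$
N_n(v)/n\xrightarrow{P}P\{V=v\},\qquad v\in\mathcal V.\tag{3.4}
$$

Now condition on the permutations. The $Y_{n,j}$ remain independent and identically distributed, so

$$
E\big[e^{i\langle\theta,W_n\rangle}I\{M_n\le y\}\,\big|\,\pi_1,\ldots,\pi_k\big]=\prod_{v\in\mathcal V}\chi_n(v)^{N_n(v)},\tag{3.5}
$$

where $\chi_n(v)=E[e^{ivY_{n,1}}I\{|Y_{n,1}|\le y\}]$. By (3.1), the finite measures $nP\{Y_{n,1}\in\cdot\,,\,|Y_{n,1}|>y\}$ converge weakly to the restriction of $\nu$ to $\{|x|>y\}$. Therefore

$$
nE\big[e^{ivY_{n,1}}I\{|Y_{n,1}|>y\}\big]\to\int_{|x|>y}e^{ivx}\,\nu(dx).
$$

Subtracting this from (3.2) gives

$$
n(\chi_n(v)-1)\to h(v):=i\gamma v+\int_{|x|\le y}(e^{ivx}-1-ivx)\,\nu(dx)-y^{-\alpha}.
$$

Together with (3.4), this shows that the product in (3.5) converges in probability to

$$
\exp\Big(\sum_{v\in\mathcal V}P\{V=v\}h(v)\Big)=e^{Eh(V)}.
$$

The product has modulus at most one, so its expectation has the same limit. Put $\phi(x)=Ee^{ixV}$. Since $EV=0$, the terms linear in $v$ drop out of $Eh(V)$, and we obtain

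$$
E\big[e^{i\langle\theta,W_n\rangle}I\{M_n\le y\}\big]\to\exp\left(\int_{|x|\le y}(\phi(x)-1)\,\nu(dx)-y^{-\alpha}\right).\tag{3.6}
$$

On the other hand, conditioning on $\mathbf S$ gives

$$
E\big[e^{i\langle\theta,W\rangle}I\{M\le y\}\big]=E\prod_{j\ge1}g(Z_j),\qquad g(x)=\phi(x)I\{|x|\le y\}.
$$

Since $|\phi(x)-1|\le x^2EV^2/2$, the function $g-1$ is $\nu$-integrable. By (3.3), the last expectation equals the limit in (3.6). $\square$

**Proof of Theorem 2.1.** By Lemma 3.1 and Lévy's continuity theorem, for each $y>0$ the finite measures $P\{W_n\in\cdot\,,\,M_n\le y\}$ converge weakly to $P\{W\in\cdot\,,\,M\le y\}$. Hence the distribution function of $(W_n,M_n)$ converges to that of $(W,M)$ at every $(w,y)$ such that $y>0$ and no coordinate of $w$ is an atom of the corresponding coordinate of $W$. For $y<0$, both functions vanish. Consequently,

$$
(W_n,M_n)\xrightarrow{\mathcal D}(W,M).
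$$

The observation $X_j$ is among the first $\lfloor nt\rfloor$ in the $\ell$th shuffle exactly when $\pi_\ell^{-1}(j)/n\le t$. Therefore

$$
\frac{C_{n,\pi_\ell}(t_m)}{a_n}=(W_n)_{\ell,m}+\Big(t_m-\frac{\lfloor nt_m\rfloor}{n}\Big)\sum_{j=1}^nY_{n,j},
$$

and the last term is $O_P(1/n)$ by (1.1). Moreover, $|T_n/a_n-M_n|\le|b_n|/a_n\to0$. Since $M>0$ almost surely, Slutsky's lemma and the continuous mapping theorem give the limit $W/M$. $\square$

The next lemma is what allows arbitrary $x_1,\ldots,x_r$ in Theorem 2.2.

**Lemma 3.2.** *For all $t\in(0,1)$ and real $x$, we have $P\{R(t)=x\}=0$.*

**Proof.** Suppose $q>0$; otherwise argue with $S_2^*$ in place of $S_2$. Condition on all the variables in (2.1) except $S_2$. Then $S_2$ is uniform on $(S_1,S_3)$, while $M$ is fixed. Thus $R(t)=c-c'S_2^{-1/\alpha}$, where $c$ and $c'=w_1(\delta_2(t)-t)/M$ are fixed, and $c'\ne0$ because $0<t<1$. At most one value of $S_2$ gives $R(t)=x$. $\square$

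**Proof of Theorem 2.2.** Denote the two conditional probabilities in the theorem by $F_n$ and $F$. Given $\mathbf X$, the processes $A_{n,\pi_1},\ldots,A_{n,\pi_k}$ are independent copies of $A_{n,\pi}$. Given $\mathbf S$, the processes $R_1,\ldots,R_k$ are independent copies of $R$. Hence, for every $k\ge1$,

$$
\begin{aligned}
EF_n^k&=P\{A_{n,\pi_\ell}(t_m)\le x_m\text{ for all }\ell\le k,\ m\le r\}\\
&\to P\{R_\ell(t_m)\le x_m\text{ for all }\ell\le k,\ m\le r\}=EF^k.
\end{aligned}
$$

The convergence follows from Theorem 2.1, since by Lemma 3.2 the boundary of the orthant has probability zero under the limit law. As $F_n$ and $F$ take values in $[0,1]$, convergence of all moments implies $F_n\xrightarrow{\mathcal D}F$. $\square$

**Remark 3.1.** The limiting conditional law is indeed random. Its variance, $t(1-t)M^{-2}\sum_jZ_j^2$, is strictly monotone in $S_2$ (in $S_2^*$ if $q=0$), so it is not almost surely constant. Hence $P_{\mathbf S}\{R(t)\le x\}$ is nondegenerate for some rational $x$. For that $x$, Theorem 2.2 shows that $P_{\mathbf X}\{A_{n,\pi}(t)\le x\}$ cannot converge to a constant, even in probability.
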